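# HOW CLOSE IS A BLOCK OF A TYPICAL ORTHOGONAL MATRIX TO INDEPENDENT NORMALS? A PROOF ONE ENTRY AT A TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three theorems of Jiang (2006) on the normal approximation of a matrix $\mathbf\Gamma_n$ that is uniformly distributed on $O(n)$.

First, we show that the variation distance between a $p\times q$ block of $\sqrt n\,\mathbf\Gamma_n$ and $pq$ independent standard normals is at most $(p+2)(q+2)/(2(n-p-q-3))$. The proof adds up $pq$ one-dimensional entropies. It uses neither the joint density of the block nor any eigenvalue. When $p,q\to\infty$ and $pq/n\to\sigma$, the same estimate leads to the exact limit of the distance, which implies Jiang's lower bound.

Second, we recover the threshold $n/\log n$ for the Gram–Schmidt coupling, with its exact constant. Here the point is that, given $\mathbf\Gamma_n$, the errors in different columns are independent.

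## 1. Introduction

Let $\mathbf\Gamma_n=(\gamma_{ij})$ have the Haar distribution on $O(n)$, and let $Z_n$ consist of its first $p=p_n$ rows and first $q=q_n$ columns. Write $\mu_n$ for the law of $\sqrt nZ_n$ and $G_n$ for the law of a $p\times q$ matrix of independent standard normals. Diaconis [7] asked how fast $p$ and $q$ may grow if the variation distance
$$\|\mu_n-G_n\|=2\sup_B|\mu_n(B)-G_n(B)|$$
is to vanish. We begin with the known answers and the tools behind them.

The case of one entry goes back to Borel [2]. Diaconis and Freedman [9] treated $o(n)$ entries of one column, and Diaconis, Eaton and Lauritzen [8] treated $p,q=o(n^{1/3})$. Jiang [11] found the correct order. Throughout, $\xi$ denotes a standard normal and $[a]$ the integer part of $a$.

**THEOREM A.1** (Theorems 1 and 2 of [11]). *If $p,q=o(\sqrt n)$, then $\|\mu_n-G_n\|\to0$. If $p=[x\sqrt n]$ and $q=[y\sqrt n]$ with $x,y>0$, then*
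$$\liminf_{n\to\infty}\|\mu_n-G_n\|\ge\phi(x,y):=E\Big|\exp\Big(-\frac{x^2y^2}{8}+\frac{xy}{4}\xi\Big)-1\Big|\in(0,1).$$

Jiang's proof starts from the joint density of $Z_n$. It needs the asymptotics of a product of Gamma functions, moments of Wishart traces, the limit of the largest Wishart eigenvalue and a central limit theorem for traces.

Stewart [15] and Jiang and Ma [12] extended the convergence to $pq=o(n)$. Stewart refines the trace estimates. Jiang and Ma pass to relative entropy, which they estimate from the joint density, its normalizing constant and Haar moments of degree up to six. Chen, Ma, Xie and Yao [5] study the same question for Fisher information. For the unitary group, Zhao [16] recently obtained an explicit bound of order $(p+q)\sqrt{pq}/n$, from the joint density and a fourth moment formula.

Our purpose is to reach Theorem A.1 without the joint density, so that none of the analysis attached to it is needed. Let $D(\mu\|\nu)=\int\log(d\mu/d\nu)\,d\mu$ denote relative entropy. The next two results contain Theorem A.1.

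**THEOREM 1.** *If $p+q+3<n$, then*
$$\|\mu_n-G_n\|\le\sqrt{2D(\mu_n\|G_n)}\le\frac{(p+2)(q+2)}{2(n-p-q-3)}.$$
*In particular, $\|\mu_n-G_n\|\to0$ whenever $pq=o(n)$.*

**THEOREM 2.** *If $p\to\infty$, $q\to\infty$ and $pq/n\to\sigma\in(0,\infty)$, then*
$$\lim_{n\to\infty}\|\mu_n-G_n\|=2P(|\xi|\le\sigma/4).$$
*For $\sigma=xy$ with $x,y>0$, this limit is strictly larger than $\phi(x,y)$, and $\phi(x,y)\in(0,1)$.*

The order $pq/n$ has a simple explanation. Reveal the entries one at a time, column by column. Given the past, $\gamma_{ij}$ is an affine function of one coordinate of a uniform point on a sphere. Replacing $\sqrt n\gamma_{ij}$ by a fresh normal costs about $ij/(2n^2)$ in relative entropy, and these costs add up to about $(pq/n)^2/8$. This is the whole proof of Theorem 1. For Theorem 2, we check that an explicit shift of the conditional means accounts for all of this entropy in the limit.

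We turn to the second kind of approximation in [11]. Let $\mathbf Y_n=(y_{ij})$ be an $n\times n$ matrix of independent standard normals, and now let $\mathbf\Gamma_n$ be the Gram–Schmidt orthonormalization of its columns. Put
$$\varepsilon_n(m)=\max_{i\le n,\ j\le m}|\sqrt n\gamma_{ij}-y_{ij}|.$$

**THEOREM 3** (Theorem 3 of [11]).

(i) *$\mathbf\Gamma_n$ has the Haar distribution.*

(ii) *If $m_n=o(n/\log n)$, then $\varepsilon_n(m_n)\to0$ in probability.*

(iii) *For each $\alpha>0$, $\varepsilon_n([n\alpha/\log n])\to2\sqrt\alpha$ in probability.*

The original proof shows by a recursion that the errors in different columns are nearly independent. We condition on $\mathbf\Gamma_n$, which makes them exactly independent. For a modified coupling, a different approach to (ii) appears in [10].

Several ingredients are borrowed. The passage to relative entropy is from [12]. Bubeck and Ganguly [4] used the chain rule and convexity of relative entropy to compare Wishart and Gaussian matrices, and Rácz and Richey [13] proved the analogue of Theorem 2 for that problem. The idea of a lognormal limit for the likelihood ratio is Jiang's. Sums over four-cycles, such as $S$ below, occur in [11] and [3]. The shift and the Brownian representation in the proof of Theorem 2 are discrete forms of Girsanov's transformation and of the time change of martingales. In Section 3, the splitting of the error and the use of Bonferroni's inequality follow [11], and the independence comes from Bartlett's classical decomposition [1].

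Section 2 treats the variation distance and Section 3 the coupling. Three elementary computations are postponed to Section 4. The Appendix states the general facts about entropy that we quote.

## 2. The proofs of Theorems 1 and 2

We write $|\cdot|$ for the Euclidean norm, $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis and $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_n$ for the columns of $\mathbf\Gamma_n$. The entropy of a real random variable, or of a law, with density $f$ is $h=-\int f\log f$.

Two basic properties of Haar measure are used. The transpose $\mathbf\Gamma_n^T$ is again Haar distributed. Given $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_{j-1}$, the column $\boldsymbol\gamma_j$ is uniform on the unit sphere of their orthogonal complement.

The first lemma concerns a single sphere and is proved in Section 4.1.

**LEMMA 2.1.** *Let $\mathbf u=(u_1,\dots,u_d)$ be uniform on the unit sphere of $\mathbb R^d$.*

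(i) *If $\Pi$ is an orthogonal projection of rank $r\ge3$, then $E|\Pi\mathbf u|^{-2}=(d-2)/(r-2)$.*

(ii) *If $d\ge6$, then $h(u_1)\ge\frac12\log(2\pi e/J_d)$, where $J_d=(d-2)(d-3)/(d-5)$.*

Order the positions $(i,j)$ column by column, from top to bottom in each column. Let $\mathcal F_{ij}$ be generated by $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_{j-1}$ and $\gamma_{1j},\dots,\gamma_{i-1,j}$.

**LEMMA 2.2.** *Suppose $d=n-i-j+2\ge3$. There are $\mathcal F_{ij}$-measurable variables $c$ and $\rho,\rho'>0$ such that, given $\mathcal F_{ij}$, the entry $\gamma_{ij}$ has the law of $c+\rho\rho'u_1$, with $u_1$ as in Lemma 2.1. Moreover,*
$$E\rho^{-2}=\frac{n-j-1}{d-2},\qquad E(\rho')^{-2}=\frac{n-i-1}{d-2}.$$

**PROOF.** Set
$$V=\operatorname{span}(\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_{j-1}),\qquad W=V+\operatorname{span}(\mathbf e_1,\dots,\mathbf e_{i-1}),$$
$$\rho=\operatorname{dist}(\boldsymbol\gamma_j,W),\qquad\rho'=\operatorname{dist}(\mathbf e_i,W).$$
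Since $V$ is distributed as the span of $j-1$ independent normal vectors, $\dim W^\perp=d$ almost surely.

Condition on the first $j-1$ columns. Then $\boldsymbol\gamma_j$ is a uniform unit vector in $V^\perp$, which has dimension $n-j+1$, and $\rho$ is the length of its projection on the fixed subspace $W^\perp\subset V^\perp$. Lemma 2.1(i) gives $E\rho^{-2}$.

Revealing $\gamma_{1j},\dots,\gamma_{i-1,j}$ now amounts to revealing the projection $\mathbf w$ of $\boldsymbol\gamma_j$ on $W$. By invariance under rotations of $W^\perp$, the remainder $\boldsymbol\gamma_j-\mathbf w$ is then uniform on the sphere of radius $\rho=(1-|\mathbf w|^2)^{1/2}$ in $W^\perp$. Taking the inner product with $\mathbf e_i$ gives the stated law, with $c=\langle\mathbf w,\mathbf e_i\rangle$.

Finally, apply the isometry $\mathbf\Gamma_n^T$. It shows that $\rho'$ is the distance from the $i$th column of $\mathbf\Gamma_n^T$ to the span of the preceding columns and $\mathbf e_1,\dots,\mathbf e_{j-1}$. Thus $\rho'$ is the variable $\rho$ for the Haar matrix $\mathbf\Gamma_n^T$ at position $(j,i)$. $\square$

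**PROOF OF THEOREM 1.** The first inequality is Lemma A.1(i). For the second, let $\nu_{ij}$ be the conditional law of $\sqrt n\gamma_{ij}$ given $\mathcal F_{ij}$. Since $E(n\gamma_{ij}^2)=1$, the chain rule in Lemma A.1(ii) gives
$$2D(\mu_n\|G_n)\le\sum_{i\le p,\ j\le q}\delta_{ij},\qquad\delta_{ij}=\log(2\pi e)-2Eh(\nu_{ij}).$$
By Lemma 2.2, $h(\nu_{ij})=h(u_1)+\log(\sqrt n\rho\rho')$. Put $b=n-i-j=d-2\ge4$. Lemma 2.1(ii) and Jensen's inequality yield
$$\delta_{ij}\le\log\Big(\frac{J_d}{n}\,E\rho^{-2}\,E(\rho')^{-2}\Big)=\log\frac{(b-1)(n-i-1)(n-j-1)}{nb(b-3)}.$$
As $(n-i-1)(n-j-1)=n(b-2)+(i+1)(j+1)$, the last fraction equals
$$\Big(1+\frac2{b(b-3)}\Big)\Big(1+\frac{(i+1)(j+1)}{n(b-2)}\Big).$$
Using $\log(1+t)\le t$, we obtain
$$\delta_{ij}\le\frac{2+(i+1)(j+1)}{(b-3)^2}\le\frac{(i+\frac32)(j+\frac32)}{(n-p-q-3)^2}.$$
Now sum over $i$ and $j$, and note that $\sum_{i\le p}(i+\frac32)=p(p+4)/2\le(p+2)^2/2$. $\square$

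We next describe the shift used for Theorem 2. For a $p\times q$ matrix $z$, define
$$a_{ij}=-\frac1n\sum_{k<i,\ l<j}z_{il}z_{kl}z_{kj},\qquad S=\sum_{i,j}a_{ij}z_{ij},\qquad A=\sum_{i,j}a_{ij}^2.$$
Each $a_{ij}$ depends only on entries that precede $z_{ij}$. We can therefore define a probability measure $Q_n$ by drawing the entries in order, with $z_{ij}$ conditionally $N(a_{ij},1)$. Multiplying the conditional densities gives
$$\frac{dQ_n}{dG_n}=e^{S-A/2}.\tag{2.1}$$
The following moment estimates are proved in Section 4.1.

**LEMMA 2.3.** *Assume the hypotheses of Theorem 2 and put $v=\sigma^2/4$.*

(i) *$E_{\mu_n}S\to v$ and $\limsup E_{\mu_n}A\le v$.*

(ii) *Under $G_n$, $A\to v$ in probability.*

**PROOF OF THEOREM 2.** The hypotheses imply $p+q=o(n)$, so Theorem 1 gives $D(\mu_n\|G_n)\le v/2+o(1)$. By (2.1) and Lemma 2.3(i),
$$D(\mu_n\|Q_n)=D(\mu_n\|G_n)-E_{\mu_n}S+\tfrac12E_{\mu_n}A\le\frac v2-v+\frac v2+o(1).$$
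Hence $\|\mu_n-Q_n\|\to0$ by Lemma A.1(i), and it suffices to find the limit of $\|Q_n-G_n\|$.

We construct a sample from $G_n$ out of a standard Brownian motion $B$. Run through the positions in order. At $(i,j)$, let $\tau$ be the sum of $a_{kl}^2$ over the earlier positions, and set
$$z_{ij}=\frac{B(\tau+a_{ij}^2)-B(\tau)}{a_{ij}}.$$
If $a_{ij}=0$, use instead a fresh standard normal independent of $B$. By the strong Markov property, each $z_{ij}$ is standard normal given its predecessors, so $z$ has law $G_n$.

The sum defining $S$ telescopes to $B(A)$. By Lemma 2.3(ii) and the continuity of $B$, we have $S-A/2\to B(v)-v/2$ in probability. Bounded convergence now gives
$$\|Q_n-G_n\|=2E_{G_n}\big(1-e^{S-A/2}\big)_+\to2E\big(1-e^{\sqrt v\xi-v/2}\big)_+=2P(|\xi|\le\sqrt v/2).$$
The last step uses the identity $E[e^{s\xi};\,\xi<t]=e^{s^2/2}P(\xi<t-s)$. Since $\sqrt v/2=\sigma/4$, this is the asserted limit.

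To compare it with $\phi$, put $s=xy/4$. Then $\phi(x,y)=E|1-e^{s\xi-2s^2}|>0$. Splitting at $\xi=2s$ and using the same identity,
$$\phi(x,y)=P(|\xi|\le2s)-e^{-3s^2/2}P(|\xi|\le s)<P(|\xi|\le2s)\le\min\{1,\,2P(|\xi|\le s)\}.\qquad\square$$

**REMARK.** The proof shows that, under $G_n$, the ratio $d\mu_n/dG_n$ converges in law to $\exp(-\sigma^2/8+\sigma\xi/2)$. Corollary 2.1 of [11] has $\sigma\xi/4$ in place of $\sigma\xi/2$. The difference comes from the sum $B_4$ in the proof of Lemma 2.4 there. Each monomial occurs in it four times, so its variance should be $4pq(p-1)(q-1)$. As just shown, Theorem A.1 is true as stated.

## 3. The proof of Theorem 3

The Gram–Schmidt algorithm writes $\mathbf Y_n=\mathbf\Gamma_nR$, where $R=(r_{kj})$ is upper triangular with positive diagonal. For orthogonal $O$, replacing $\mathbf Y_n$ by $O\mathbf Y_n$ preserves its law and changes $(\mathbf\Gamma_n,R)$ to $(O\mathbf\Gamma_n,R)$. Averaging over $O$ shows that $\mathbf\Gamma_n$ is Haar distributed and independent of $R$.

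Let $\mathbf y_j$ be the $j$th column of $\mathbf Y_n$, and let $P_k$ be the projection on $\operatorname{span}(\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_k)$. Given $\mathbf y_1,\dots,\mathbf y_{j-1}$, the variables $r_{kj}=\langle\boldsymbol\gamma_k,\mathbf y_j\rangle$, $k<j$, are independent standard normals, and $r_{jj}^2=|(I-P_{j-1})\mathbf y_j|^2$ has the $\chi^2_{n-j+1}$ law. The earlier columns of $R$ are functions of $\mathbf y_1,\dots,\mathbf y_{j-1}$, so all entries of $R$ above the diagonal are independent standard normals. Now
$$\mathbf y_j-\sqrt n\boldsymbol\gamma_j=\boldsymbol\Delta_j+(r_{jj}-\sqrt n)\boldsymbol\gamma_j,\qquad\boldsymbol\Delta_j=(\Delta_{ij})_{i\le n}=\sum_{k<j}r_{kj}\boldsymbol\gamma_k.\tag{3.1}$$
It follows that, *given $\mathbf\Gamma_n$, the vectors $\boldsymbol\Delta_j$ are independent, and $\boldsymbol\Delta_j$ is $N(0,P_{j-1})$.*

Let $U$ be the set of unit vectors $\mathbf e_i$ and $(\mathbf e_i+\mathbf e_l)/\sqrt2$ with $i\ne l$. The next lemma is a standard union bound, proved in Section 4.2.

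**LEMMA 3.1.** *With probability tending to one, the following hold for all $i,j\le n$, $0\le k\le n$ and $\mathbf w\in U$:*

(i) $\big||P_k\mathbf w|^2-k/n\big|\le3n^{-1/3}$;

(ii) $|\gamma_{ij}|\le3\sqrt{(\log n)/n}$ *and* $|r_{jj}^2-(n-j+1)|\le n^{2/3}$.

**PROOF OF THEOREM 3.** Part (i) was shown above. Part (ii) follows from (iii) on letting $\alpha\downarrow0$, because $\varepsilon_n(m)$ is nondecreasing in $m$.

For (iii), put $m=[n\alpha/\log n]$. We have $|r_{jj}-\sqrt n|\le|r_{jj}^2-n|/\sqrt n$. So, on the event in Lemma 3.1(ii), the entries of $(r_{jj}-\sqrt n)\boldsymbol\gamma_j$ with $j\le m$ are bounded by $3(m+n^{2/3})\sqrt{\log n}/n$, which tends to zero. By (3.1), it remains to prove that
$$M:=\max_{i\le n,\ j\le m}|\Delta_{ij}|\to2\sqrt\alpha\quad\text{in probability.}$$

Fix a value of $\mathbf\Gamma_n$ satisfying Lemma 3.1(i), and write $P'$ for the conditional probability. All estimates below are uniform in this value. For $\mathbf w\in U$, the variable $\langle\mathbf w,\boldsymbol\Delta_j\rangle$ is a centered normal with variance $j/n+O(n^{-1/3})$. Recall that $\log P(\xi>s)\sim-s^2/2$ as $s\to\infty$. For fixed $t>0$ and $\theta\in(0,1)$, we obtain, uniformly in $\mathbf w$ and $j$,
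$$P'(\langle\mathbf w,\boldsymbol\Delta_j\rangle>t)\le n^{-t^2/(2\alpha)+o(1)}\qquad(j\le m),\tag{3.2}$$
$$P'(\langle\mathbf w,\boldsymbol\Delta_j\rangle>t)\ge n^{-t^2/(2\theta\alpha)+o(1)}\qquad(\theta m<j\le m).\tag{3.3}$$

If $t>2\sqrt\alpha$, then (3.2) and a union bound give $P'(M>t)\le n^{2-t^2/(2\alpha)+o(1)}\to0$.

Now take $t=2\theta\sqrt\alpha$ with $0.9<\theta<1$. If two coordinates $\Delta_{ij}$ and $\Delta_{lj}$ both exceed $t$, then $\langle\mathbf w,\boldsymbol\Delta_j\rangle>\sqrt2\,t$ for $\mathbf w=(\mathbf e_i+\mathbf e_l)/\sqrt2$. Bonferroni's inequality, with (3.2) and (3.3), therefore gives, for $\theta m<j\le m$,
$$P'\Big(\max_i\Delta_{ij}>t\Big)\ge n^{1-2\theta+o(1)}-n^{2-4\theta^2+o(1)}=n^{1-2\theta+o(1)}.$$
There are $n^{1+o(1)}$ such columns, and they are independent under $P'$. Hence
$$P'(M\le t)\le\exp\big(-n^{2-2\theta+o(1)}\big)\to0.$$
Since $\theta$ can be arbitrarily close to one, (iii) follows. $\square$

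## 4. Technical lemmas

### 4.1. The proofs of lemmas used in Section 2

**PROOF OF LEMMA 2.1.** Write $\mathbf u=\mathbf g/|\mathbf g|$, where $\mathbf g$ is standard normal in $\mathbb R^d$. Then $|\Pi\mathbf g|=|\mathbf g|\,|\Pi\mathbf u|$, with independent factors. Since $E(\chi_r^2)^{-1}=1/(r-2)$, part (i) follows. Likewise, for $r\ge5$, the formula $E(\chi_r^2)^{-2}=1/((r-2)(r-4))$ gives
$$E|\Pi\mathbf u|^{-4}=\frac{(d-2)(d-4)}{(r-2)(r-4)}.$$

The density of $u_1$ is $f(t)=c_d(1-t^2)_+^{(d-3)/2}$, which is continuously differentiable for $d\ge6$. By the two moment formulas with $r=d-1$,
$$\int\frac{(f')^2}{f}=(d-3)^2E\Big[\frac1{(1-u_1^2)^2}-\frac1{1-u_1^2}\Big]=(d-3)(d-2)\Big(\frac{d-4}{d-5}-1\Big)=J_d.$$
Now apply Lemma A.1(iii). $\square$

**PROOF OF LEMMA 2.3.** Put $N=\binom p2\binom q2$, so that $N/n^2\to v$.

(i) With $P_{j-1}$ the projection on the span of the first $j-1$ columns,
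$$E(\boldsymbol\gamma_j\boldsymbol\gamma_j^T\mid\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_{j-1})=\frac{I-P_{j-1}}{n-j+1}\preceq\frac I{n-j+1}.\tag{4.1}$$
Taking $j=2$ gives
$$E\gamma_{11}\gamma_{21}\gamma_{12}\gamma_{22}=-\frac{E\gamma_{11}^2\gamma_{21}^2}{n-1}=-\frac1{(n-1)n(n+2)}.$$
The $N$ monomials in $S$ have the same mean, so $E_{\mu_n}S=N/((n-1)(n+2))\to v$.

At $z=\sqrt nZ_n$ we have $a_{ij}=-\sqrt n\sum_{k<i}w_k\gamma_{kj}$, where $w_k=\sum_{l<j}\gamma_{il}\gamma_{kl}$. Apply (4.1) to column $j$, and then apply its two-column case to rows $k$ and $i$. This gives
$$E_{\mu_n}a_{ij}^2\le\frac n{n-j+1}\sum_{k<i}Ew_k^2,\qquad Ew_k^2\le\frac1{n-1}\sum_{l<j}E\gamma_{kl}^2=\frac{j-1}{n(n-1)}.$$
Therefore $E_{\mu_n}A\le N/((n-q)(n-1))\to v$.

(ii) Under $G_n$, the $(i-1)(j-1)$ monomials in $na_{ij}$ are orthonormal. Thus $EA=N/n^2\to v$, and it suffices to show that $\operatorname{Var}A\to0$. Expand $n^2A$ as the sum of the monomials
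$$z_{il}z_{kl}z_{kj}\cdot z_{il'}z_{k'l'}z_{k'j},\qquad k,k'<i,\quad l,l'<j.$$
Regard each entry as an edge joining its row to its column. Every monomial then gives a connected bipartite graph. In it, every row other than $i$ and every column other than $j$ meets at least two distinct edges.

Two monomials have zero covariance unless they share an edge and every edge occurs an even number of times in their product. In that case their union is connected and has at most six distinct edges, hence at most seven vertices. If $r$ of these vertices are rows, counting edges at the rows gives $2r-2\le6$. So there are at most four rows, and likewise at most four columns.

The number of such pairs is therefore $O(p^4q^3+p^3q^4)$. Each covariance is bounded by an absolute constant. Dividing by $n^4$ gives $\operatorname{Var}A=O(1/p+1/q)\to0$. $\square$

### 4.2. The proof of the lemma used in Section 3

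**PROOF OF LEMMA 3.1.** For $|t|\le1/4$, we have $Ee^{t(\xi^2-1)}=e^{-t}(1-2t)^{-1/2}\le e^{2t^2}$. Markov's inequality with $t=\pm n^{-1/3}/4$ gives
$$P(|\chi_k^2-k|>n^{2/3})\le2e^{-n^{1/3}/8},\qquad k\le n.\tag{4.2}$$
A union bound proves the assertion about $r_{jj}$.

Let $\mathbf g$ be standard normal in $\mathbb R^n$. For a fixed unit vector $\mathbf w$, the vector $\mathbf\Gamma_n^T\mathbf w$ has the law of $\mathbf g/|\mathbf g|$. Hence $|P_k\mathbf w|^2$ has the law of $(g_1^2+\dots+g_k^2)/|\mathbf g|^2$. Apply (4.2) to the numerator and the denominator, and sum over the $O(n^3)$ pairs $(k,\mathbf w)$. This proves (i).

Finally, $\gamma_{ij}$ has the law of $g_1/|\mathbf g|$, and $P(|g_1|>\sqrt{5\log n})\le2n^{-5/2}$. Together with (4.2) and a union bound over the $n^2$ entries, this completes (ii). $\square$

## APPENDIX

Parts (i) and (ii) below are Pinsker's inequality and the chain rule for relative entropy combined with convexity; see [6]. Part (iii) is Stam's inequality [14], which we need only on the real line.

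**LEMMA A.1.** (i) *For probability measures $\mu$ and $\nu$, $\|\mu-\nu\|^2\le2D(\mu\|\nu)$.*

(ii) *Let $(X_1,\dots,X_N)$ have law $\mu$, with $EX_k^2=1$ for all $k$. Let $\nu_k$ be the conditional law of $X_k$ given a $\sigma$-algebra for which $X_1,\dots,X_{k-1}$ are measurable. If each $\nu_k$ almost surely has a density, then*
$$D(\mu\|N(0,I_N))\le\sum_{k=1}^NE\,D(\nu_k\|N(0,1))=\sum_{k=1}^N\Big(\frac12\log(2\pi e)-Eh(\nu_k)\Big).$$

(iii) *Let $f$ be a continuously differentiable probability density on $\mathbb R$ with finite variance and with $J=\int_{\{f>0\}}(f')^2/f<\infty$. Then $-\int f\log f\ge\frac12\log(2\pi e/J)$.*
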